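\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\d}{{\rm d}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\sect}[1]{\bigskip\noindent{\bf #1}\par\medskip}

\begin{document}

\title{Planck scale edge lengths in quantum Regge calculus:\\
bounds uniform in the size of the lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Euclidean measure obtained from area tensor Regge calculus is considered with the
$t$-like edges fixed at a length $\varepsilon\le1$ and with no restriction on the shapes
of the simplices. Its length scale has so far been estimated by power counting or from
the maximum of the measure. We prove that every other edge has the length
$(2\eta/\sqrt3)^{1/2}$ up to fluctuations of the order of one Planck length, where
$\eta>8$ is the parameter of the measure. The bounds do not depend on $\eta$, on
$\varepsilon$ or on the number of leaves. For mirror-periodic leaves they do not depend
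on the size of the leaf either, and an infinite lattice measure exists in which all
positive moments of the lengths are finite. For arbitrary leaves a size-independent bound
holds on average over the edges. At the scale invariant value $\eta=20$ and
$\varepsilon\to0$ the mean area lies between $7$ and $7.53$ Planck units on every
triangulation of the leaf.
\end{abstract}

PACS numbers: 04.60.-m Quantum gravity

\sect{1. Introduction}

An ordinary lattice field theory owes its ultraviolet cutoff to a spacing put in by hand.
Regge calculus \cite{Regge}, that is, general relativity on piecewise flat spacetimes,
has no such parameter, since the edge lengths are themselves the integration variables.
Whether the quantum theory is discrete is therefore decided by the functional measure.
The lengths must neither shrink to zero nor run away to infinity, and this must remain
true as the number of simplices grows.

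The second danger is a real one. Ambj{\o}rn, Nielsen, Rolf and Savvidy \cite{ANRS} showed
that in two dimensions the usual measures give infinite expectations to high powers of
the lengths. The cause is the spikes, long thin simplices of bounded area. In four
Euclidean dimensions there is numerical evidence for a phase with finite lengths
\cite{Beirl}. In the Lorentzian theory finite moments have been found for isolated spike
configurations \cite{BDQS}. Reflection positivity of simplicial gravity was established
by Schrader \cite{Schrader}.

A mechanism which fixes the length scale was proposed by Khatsymovsky
\cite{KhaCont,KhaFrom,KhaLen} and summarised in \cite{Kha}. Integration over the discrete
connection suppresses large areas exponentially. The reduction from independent area
tensors to lengths supplies a power of the 4-volume, governed by a parameter $\eta$, which
suppresses small simplices. The conclusion of \cite{Kha} is that the length expectations
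are nonzero and of the Planck order. It rests on a model in which the whole geometry is
replaced by one scale variable \cite{KhaFrom,KhaLen}. Later work has refined the
integration over the connection \cite{KhaCon} and located the scale by a maximisation
condition on the measure \cite{KhaProp}. The latest form of this estimate, for a
Lorentzian hypercubic reduction of the theory, is $\sqrt{(\eta-9)/2\pi}$ Planck lengths
\cite{Kha26}. None of these estimates controls the shapes of the simplices, and so none
of them bounds the expectation of a length. As far as we know, such a bound has not been
derived for this measure even on a finite lattice.

In the present paper the integral over all the lengths is estimated rigorously. We find
the leading coefficient of the length, bound its fluctuations, and pass to the infinite
lattice. The measure turns out to select the shape as well as the size: at large $\eta$
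the spatial tetrahedra become regular and the shift vanishes. The main tool, besides
elementary geometry, is the chessboard method of Fr\"ohlich, Israel, Lieb and Simon
\cite{FILS}.

\sect{2. The problem of bounding the lengths}

We use the Planck units and the foliated lattice of \cite{Kha}. Let the leaf $K$ be a
triangulation of a closed 3-manifold with $N_k$ simplices of dimension $k$. Then
$N_2=2N_3$ and $N_1=N_0+N_3$. Each edge lies in at least three tetrahedra, so
\begin{equation}\label{count}
N_3\le N_1\le 2N_3 .
\end{equation}
Orient the edges so that the vertices of each tetrahedron are linearly ordered. Take $T$
copies of $K$ labelled by $t\in\mathbb Z_T$, with $T\ge4$ even. The prism between a
tetrahedron $(0123)$ of an even leaf and its copy $(0'1'2'3')$ in a neighbouring odd leaf
is divided into the four simplices $(0\ldots j\,j'\ldots3')$, $j=0,\ldots,3$. There are
$n=TN_3$ prisms. A simplex is {\it $t$-like} if it contains an edge $(jj')$. The other
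simplices (the leaf and diagonal ones) will be called {\it spatial}. Spatial edges,
triangles and tetrahedra are denoted by $e$, $f$ and $\Delta$, and their sizes by $l_e$,
$A_f$ and $V_\Delta$.

With the $\delta$-functions integrated out, the measure of \cite{Kha} reads
\begin{equation}\label{mu}
\d\mu=\frac1Z\prod_{\sigma^4}V_{\sigma^4}^{\eta-7}\prod_{\sigma^3}V_{\sigma^3}^{4}
\prod_{\sigma^2}V_{\sigma^2}^{-3}\prod_{\sigma^1}V_{\sigma^1}^{2}
\prod_f{\cal N}(A_f)\prod_e\d l_e^2 .
\end{equation}
Here $V_{\sigma^k}$ is the volume of the $k$-simplex $\sigma^k$. The integration runs over
all lengths for which every 4-simplex is a nondegenerate Euclidean one. The first product
comes from the tetrad conditions \cite{KhaLen}, which are scale invariant at $\eta=20$.
The next three come from the continuity of the metric \cite{KhaCont}. The function
\begin{equation}\label{N}
{\cal N}(A)=\frac{\nu(A)^2}{A^4}=\left(\frac{2K_1(A)}{\pi A}\right)^2,\qquad
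\nu(A)=\frac A\pi\int_0^\pi\frac{e^{-A/\sin\varphi}}{\sin^2\varphi}\,\d\varphi,
\end{equation}
is the integral over the connection found in \cite{Kha} in the zeroth order in the
$t$-like area tensors; $K_1$ is the modified Bessel function. We take (\ref{mu}) as the
definition of the theory. Except in Theorem 3 we only use that
\begin{equation}\label{Nclass}
A^{\alpha}(1+A)^{\beta-\alpha}e^{2A}{\cal N}(A)\quad
\mbox{lies between two positive constants}
\end{equation}
for some $0\le\alpha\le4$ and real $\beta$. For (\ref{N}) we have $\alpha=4$, $\beta=3$.
The variant of $\nu$ used in \cite{KhaLen} has $\alpha=2$, $\beta=3$.

The $t$-like simplices have to be kept small by a gauge condition. In \cite{KhaLen} four
scalars built from the $t$-like area tensors are fixed at each vertex, and in
\cite{Kha26} the $t$-like edge vector is fixed. Here we fix only the {\it length} of each
$t$-like edge at a value $0<\varepsilon\le1$ and integrate over its direction. In
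Euclidean signature this bounds all four components of the lapse-shift vector by
$\varepsilon$.

Call $K$ {\it mirror-periodic} if it is a 3-torus made of triangulated cubes, an even
number in each direction, each cube being the mirror image of its neighbours together
with the orientation of its edges. Let $M$ be the number of tetrahedra in a cube. The
usual division of a cube into six tetrahedra, repeated by reflections, gives arbitrarily
large leaves with $M=6$. For any other leaf put $M=N_3$. Define
\begin{equation}\label{lstar}
l_*=\left(\frac{2\eta}{\sqrt3}\right)^{1/2}.
\end{equation}

\medskip\noindent{\bf Theorem 1.} {\it Let $p\ge0$ and $\eta\ge8+p/4$. Then $0<Z<\infty$,
and for every spatial edge $e$ and every $\lambda\ge\lambda_0$
\begin{gather}
\av{|l_e-l_*|^p}\le C,\label{mom}\\
\mu(l_e\le l_*/\lambda)\le\lambda^{-c\eta},\qquad
\mu(l_e\ge\lambda l_*)\le\lambda^{-c\eta\min(T,\,\lambda l_*/\varepsilon)}.\label{tails}
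\end{gather}
In every 4-simplex the angle $\phi$ between the $t$-like edge and the normal to either
spatial tetrahedron obeys $\av{\sin^2\phi}\le C/\eta$. The positive constants
$c,C,\lambda_0$ depend only on $p$, $M$ and ${\cal N}$.}
\medskip

Thus $\av{l_e}/l_*$ lies between two positive constants, and it tends to $1$ as
$\eta\to\infty$. At $\eta=20$ the bound (\ref{mom}) covers all $p\le48$. The next two
results are independent of the leaf altogether.

\medskip\noindent{\bf Theorem 2.} {\it For $\eta\ge8$ and every $K$, the average of
$\av{\min\{(l_e-l_*)^2,l_*^2\}}$ over the spatial edges is bounded by a constant
depending only on ${\cal N}$.}

\medskip\noindent{\bf Theorem 3.} {\it Let ${\cal N}$ be given by (\ref{N}) and let
$\eta\ge8$. For every $K$ and $T$, the average of $\av{A_f}$ over the spatial triangles
has a limit $\bar A$ as $\varepsilon\to0$, and}
\begin{equation}\label{Abar}
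\frac{\eta-6}2<\bar A<\frac{\eta-5}2+\frac1{12T}.
\end{equation}

\noindent Some restriction on $p$ in (\ref{mom}) cannot be avoided at finite $T$.

\medskip\noindent{\bf Theorem 4.} {\it On every finite lattice with $\eta\ge8$, all
positive moments of the spatial areas are finite, but $\av{l_e^p}=\infty$ for every
spatial edge and all sufficiently large $p$.}
\medskip

\noindent In sections 3--5 the letters $c,C$ denote positive constants which may change
from line to line and depend only on $p$ and ${\cal N}$. In particular they do not depend
on $K$, $T$, $\varepsilon$ or $\eta$.

\sect{3. Representation of the measure as a product over prisms}

A $t$-like $k$-simplex $\rho$, $k=2,3,4$, has two spatial $(k-1)$-faces, obtained by
deleting either end of its $t$-like edge. We call them its {\it bases}. If
$s_{\rho b}\in(0,1]$ is the sine of the angle between the $t$-like edge and the base $b$,
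then
\begin{equation}\label{base}
V_\rho=\frac\varepsilon k\,V_b\,s_{\rho b}.
\end{equation}
The spatial $(k-1)$-simplices over a given simplex of $K$ form a closed {\it chain} of
$kT$ members, in which two neighbours are the bases of one $t$-like $k$-simplex. So each
spatial edge, triangle and tetrahedron is a base exactly twice. For neighbours $l,l'$ in
a chain of edges,
\begin{equation}\label{link}
l'^2=l^2+\varepsilon^2-2\varepsilon lu,\qquad u^2=1-s_{\rho b}^2,\qquad|l'-l|<\varepsilon,
\end{equation}
where $b$ is the edge of length $l$ and $u$ is the cosine of its angle with the $t$-like
edge.

Write each $t$-like volume in (\ref{mu}) as the geometric mean of its two expressions
(\ref{base}). The $t$-like 4-simplices, tetrahedra and triangles then contribute
$\prod V_\Delta^{\eta-7}$, $\prod A_f^4$ and $\prod l_e^{-3}$ respectively, times powers
of the sines. The last product cancels against $l_e^2\,\d l_e^2=2l_e^3\,\d l_e$. As a
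result,
\begin{equation}\label{mu2}
\d\mu\propto\prod_\Delta V_\Delta^{\eta-3}\prod_fA_f{\cal N}(A_f)
\prod_{k=4}s_{\rho b}^{(\eta-7)/2}\prod_{k=3}s_{\rho b}^{2}\prod_{k=2}s_{\rho b}^{-3/2}
\prod_e\d l_e .
\end{equation}

Now share each factor equally among the prisms containing it. A prism $P$ contains five
spatial tetrahedra and sixteen spatial triangles. Their shares are $w_\Delta=1/2$,
$w_f=1/4$ if they lie in a leaf, and $w_\Delta=1$, $w_f=1/2$ otherwise. Thus
$\sum w_\Delta=4$ and $\sum w_f=6$. The prism also contains eight pairs $h$, each
consisting of a 4-simplex and one of its bases $\Delta$. Let $s_h$ be the sine of such a
pair; it is the $\cos\phi$ of Theorem 1.

At the foot of the $t$-like edge, $\Delta$ has three edges $e_i$ and three faces $f_i$,
which can be numbered so that $e_i\subset f_i$. Their sines obey
$s_h\le s_{f_i}\le s_{e_i}\le1$. A $t$-like tetrahedron lies in two prisms and a $t$-like
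triangle in $n_i\ge3$ prisms. Hence the factors with $k=2,3$ belonging to $h$ make up
\begin{equation}\label{Theta}
\Theta_h=\prod_{i=1}^3s_{f_i}s_{e_i}^{-3/(2n_i)},\qquad s_h^3\le\Theta_h\le1 .
\end{equation}
The negative powers of the $t$-like areas in (\ref{mu}) are therefore harmless. Absorbing
a constant into $Z$, we obtain
\begin{equation}\label{W}
\d\mu=\frac1Z\prod_PW_P\prod_e\d l_e,\qquad
W_P=\prod_\Delta V_\Delta^{(\eta-3)w_\Delta}\prod_f[A_f{\cal N}(A_f)]^{w_f}
\prod_hs_h^{(\eta-7)/2}\Theta_h ,
\end{equation}
where $W_P=0$ unless all four simplices of $P$ are nondegenerate.

\sect{4. Selection of the regular tetrahedron by the weight of a prism}

The regular tetrahedron with edge $l_*$ has faces of area $A_*=\eta/2$. Let $V_*$ be its
volume, and put
$$x_e=l_e/l_*,\qquad a_f=A_f/A_*,\qquad v_\Delta=V_\Delta/V_*,\qquad
\delta=\varepsilon/l_* .$$
For $\eta\ge8$ we have $l_*>3$ and $\delta^2\le1/\eta$.

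Consider first a single tetrahedron. We need the known inequality
\begin{equation}\label{iso}
v\le(a_1a_2a_3a_4)^{3/8},
\end{equation}
with equality only in the regular case. To prove it, take the Gram matrix of the four unit
normals. It has rank 3 and trace 4, so the sum of its principal $3\times3$ minors, being
the product of its nonzero eigenvalues, is at most $(4/3)^3$. These minors are
$[9V^2/(2A_1A_2A_3)]^2$ and its permutations. The inequality of the arithmetic and
geometric means bounds their product, which gives
$V^{16}\le{\rm const}\,(A_1A_2A_3A_4)^6$. Equality means that the areas are equal and the
nonzero eigenvalues are equal. The kernel of the matrix is then spanned by $(1,1,1,1)$,
its off-diagonal entries are all $-1/3$, and the tetrahedron is regular.

It follows that
\begin{equation}\label{E}
E_\Delta\equiv\frac38\sum_{f}(a_f-1)-\ln v
=\frac38\sum_f(a_f-1-\ln a_f)+\ln\frac{(a_1a_2a_3a_4)^{3/8}}{v}
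\end{equation}
is nonnegative and vanishes only when all $x_e=1$. The second form shows that $a_f$,
$|\ln a_f|$ and $|\ln v|$ are at most $C(1+E_\Delta)$. If the faces $1,2$ meet at the edge
$e$ with dihedral angle $\vartheta$, then $V=2A_1A_2\sin\vartheta/(3l_e)$. Also
$V\le A_3l_e/3$ for a face not containing $e$. Thus
\begin{equation}\label{needle}
vx_e\le Ca_1a_2,\qquad v\le Ca_3x_e,\qquad\mbox{whence}\qquad
|\ln x_e|\le C(1+E_\Delta).
\end{equation}
In particular, $\{E_\Delta\le R\}$ is a compact set of nondegenerate tetrahedra for every
$R$.

The minimum of $E_\Delta$ is nondegenerate. Put $x_e^2=1+y_e$ and $Q_0=\sum y_e^2$, and
let $Q_1$ and $Q_2$ be the sums of $y_ey_{e'}$ over the unordered pairs of adjacent and of
opposite edges. Heron's formula and the Gram determinant give, up to $O(y^3)$,
$$\sum_f(a_f-1)=\frac23\sum y_e+\frac29(Q_1-2Q_0),\qquad
\ln v=\frac14\sum y_e-\frac{5Q_0-2Q_1+2Q_2}{16}.$$
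So $48E_\Delta=7Q_0-2Q_1+6Q_2+O(y^3)$, and this quadratic form has the eigenvalues $6$,
$12$ and $4$. Together with compactness this yields
\begin{equation}\label{quad}
E_\Delta\ge c\,m(x_e),\qquad m(x)\equiv\min\{(x-1)^2,1\},
\end{equation}
for each edge of $\Delta$.

Now pass to a prism, and define
\begin{equation}\label{D}
D_P=\sum_\Delta w_\Delta E_\Delta-\frac12\sum_h\ln s_h\ge0,\qquad
X_P=1+\max_{e\subset P}x_e .
\end{equation}
For each cosine $u$ of (\ref{link}) in $P$ and the corresponding pair $h$,
\begin{equation}\label{uD}
u^2\le1-s_h^2\le-2\ln s_h\le4D_P .
\end{equation}
With $W_*=V_*^{4(\eta-3)}[A_*{\cal N}(A_*)]^6$, the weight (\ref{W}) takes the form
\begin{gather}
W_P=W_*e^{-\eta H_P}R_P,\qquad|\ln R_P|\le C(1+D_P),\label{WH}\\
H_P=\sum_fw_f(a_f-1)-\sum_\Delta w_\Delta\ln v_\Delta-\frac12\sum_h\ln s_h .\nonumber
\end{gather}
The bound on $R_P$ holds because, by (\ref{Nclass}) and (\ref{Theta}), $R_P$ lies between
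constant multiples of fixed powers of $a_f$, $v_\Delta$ and $s_h$.

The functions $H_P$ and $D_P$ differ only in the coefficients of the areas. In $D_P$ the
coefficient of $a_f$ is $w'_f=\frac38\sum_{\Delta\supset f}w_\Delta$, the sum being taken
within $P$. It equals $3/16$ or $9/16$ if $f$ lies in a leaf, and $3/8$ or $3/4$ otherwise.
Therefore
\begin{equation}\label{ww}
\frac49w'_f\le w_f\le\frac43w'_f .
\end{equation}
Over the four copies of one triangle of $K$, both $w_f$ and $w'_f$ sum to $3/2$. So
$H_P-D_P$ is a combination of differences between the areas of such copies. On a set
$\{D_P\le R\}$ the areas are Lipschitz functions of the lengths. There (\ref{link}) and
(\ref{uD}) give
\begin{equation}\label{near}
|H_P-D_P|\le C_R\left(\delta\sqrt{D_P}+\delta^2\right)\le\frac12D_P+\frac{C'_R}\eta .
\end{equation}
For arbitrary prisms, (\ref{iso}) gives
$$\frac16\sum_{f\subset\Delta}a_f-\ln v_\Delta-\frac13E_\Delta\ge
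\sum_{f\subset\Delta}\left(\frac{a_f}{24}-\frac14\ln a_f\right)\ge-C .$$
With the first inequality of (\ref{ww}) this implies $H_P\ge D_P/3-C_1$ for an absolute
constant $C_1$. We use this bound when $D_P>12C_1$, and (\ref{near}) with $R=12C_1$
otherwise. In all cases
\begin{equation}\label{HD}
H_P\ge\frac14D_P-\frac C\eta .
\end{equation}

We can now prove the estimate on which the rest depends: {\it for each $p\ge0$ there is a
$\gamma>0$ such that, for all $\eta\ge8+p/4$,}
\begin{equation}\label{key}
X_P^{p+3}W_P\le CW_*e^{-2\gamma\eta D_P}.
\end{equation}
By (\ref{needle}), (\ref{WH}) and (\ref{HD}), the left side is at most
$CW_*\exp(-\eta D_P/4+C_2D_P)$ with some constant $C_2$. This proves (\ref{key}), with
$2\gamma=1/8$, for $\eta\ge\eta_0\equiv8C_2$.

For $8+p/4\le\eta\le\eta_0$ the quantities $l_*$ and $W_*$ lie between positive constants,
and we count powers directly. By (\ref{iso}),
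$\prod V_\Delta^{4w_\Delta}\le C\prod A_f^{4w'_f}$, and $4w'_f\ge3w_f$ by (\ref{ww}). This
cancels the singularity of $A{\cal N}(A)$ at $A=0$, which is no worse than $A^{-3}$. Put
$S=1+\sum_fa_f$. Since $w_fA_f\ge a_f$, we get
$$W_P\le Ce^{-S}\prod_\Delta v_\Delta^{(\eta-7)w_\Delta}\prod_hs_h^{1/2}.$$
Copies of an edge within $P$ differ in length by less than $2\varepsilon$. So (\ref{iso})
and (\ref{needle}) give $v_\Delta X_P\le CS^2$ for {\it each} of the five tetrahedra.
We spend the power $v_\Delta^{(p+3)w_\Delta/4}$ of each of them on $X_P^{p+3}$. The
remaining exponent $\eta-7-(p+3)/4$ is at least $1/4$, and $v_\Delta\le S^{3/2}$. Hence
$$X_P^{p+3}W_P\le CS^Ce^{-S}\prod_\Delta v_\Delta^{w_\Delta/4}\prod_hs_h^{1/2}
\le Ce^{-D_P/4},$$
where the last step uses $w'_f\le3/4$. Thus (\ref{key}) holds throughout, with
$2\gamma=\min\{1/8,1/(4\eta_0)\}$.

\sect{5. Integration over the lengths}

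For each edge of $K$ denote the lengths in its chain by $l_0,\ldots,l_{2T-1}$, with $l_0$
in the leaf $t=0$. We bound $Z$ from below, and a weighted integral from above, by
expressions with the same powers of $\varepsilon$ and $\eta$.

For the lower bound, restrict every chain to the window
\begin{equation}\label{window}
|l_0-l_*|\le\theta,\qquad|l_j-l_0|\le\theta\varepsilon/l_*\quad(1\le j\le2T-1),
\end{equation}
where $\theta$ is a small absolute constant. Consider a pair $h$. In units of $l_*$, the
three edges of its base at the foot of the $t$-like edge have a Gram matrix $G$ within
$O(\theta/l_*)$ of the regular one, whose eigenvalues are $1/2,1/2,2$. By (\ref{link}),
their scalar products with the unit vector of the $t$-like edge are
$\xi_i=\delta/2+O(\theta/l_*)$. The 4-simplex exists if $\xi^TG^{-1}\xi<1$, and then
$1-s_h^2=\xi^TG^{-1}\xi$. For small $\theta$ this quantity is at most $3/l_*^2<1/3$.

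So the whole window is admissible, and $D_P\le C/\eta$ on it. By (\ref{near}) and
(\ref{WH}), $W_P\ge cW_*$ there. Taking the volume of the window and using (\ref{count}),
we find
\begin{equation}\label{lower}
Z\ge(cW_*)^n(\varepsilon/l_*)^{(2T-1)N_1}.
\end{equation}

For the upper bound, (\ref{key}) gives
$$Z\Bigl\langle\prod_PX_P^pe^{\gamma\eta D_P}\Bigr\rangle\le
(CW_*)^n\int\prod_PX_P^{-3}e^{-\gamma\eta D_P}\prod_e\d l_e .$$
A prism meets six chains, and each edge of $K$ lies in at least three tetrahedra. So the
factors $X_P^{-3}$ of the prisms between $t=0$ and $t=1$ supply $(1+x_0)^{-3/2}$ to every
chain, where $x_0=l_0/l_*$. By (\ref{quad}) and (\ref{uD}), the integrand is then at most
the product over the chains of
\begin{equation}\label{chain}
(1+x_0)^{-3/2}e^{-c\eta m(x_0)}\prod_{j=0}^{2T-2}e^{-c\eta u_j^2},\qquad|u_j|<1 .
\end{equation}
Here $u_j$ is the cosine (\ref{link}) for $l=l_j$, $l'=l_{j+1}$. We drop all the other
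constraints, including the one which closes the chain.

At fixed $l$ we have $|\d l'|=\varepsilon(l/l')|\d u|$, which is at most
$2\varepsilon|\d u|$ when $l'\ge l/2$. If $l'<l/2$, then $l'<\varepsilon$ by (\ref{link}),
and $u\ge(\frac34l^2+\varepsilon^2)/(2\varepsilon l)\ge\sqrt3/2$. Therefore, uniformly in
$l$,
$$\int e^{-c\eta u^2}\d l'\le2\varepsilon\sqrt{\pi/(c\eta)}+\varepsilon e^{-3c\eta/4}
\le C\varepsilon/l_* .$$
Integrate (\ref{chain}) over $l_{2T-1},\ldots,l_1$ in this order. The last integral, over
$l_0$, is at most $Cl_*(\eta^{-1/2}+e^{-c\eta})\le C$. The total is at most
$C^n(\varepsilon/l_*)^{(2T-1)N_1}$, with the same power as in (\ref{lower}). As a result,
$0<Z<\infty$ and
\begin{equation}\label{stab}
\Bigl\langle\prod_PX_P^pe^{\gamma\eta D_P}\Bigr\rangle\le C^n .
\end{equation}

Take $p=0$. Jensen's inequality gives $\sum_P\av{\eta D_P}\le Cn$. A prism has 18 spatial
edges, and the lattice has $2TN_1\ge2n$ of them. Since
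$\min\{(l_e-l_*)^2,l_*^2\}=l_*^2m(x_e)\le C\eta D_P$ for any prism containing $e$,
Theorem 2 follows.

\sect{6. Reduction to a single edge and the infinite lattice}

Averaging the logarithm of (\ref{stab}) controls only the logarithms of large lengths. To
reach their powers we use reflection positivity (compare \cite{Schrader}) and the
chessboard argument \cite{FILS}, which we reproduce in the form needed. From here on the
constants may also depend on $M$.

Divide the lattice into {\it cells} of $M$ prisms each. For a mirror-periodic leaf a cell
is a cube times one time step. For any other leaf it is the whole layer between two
neighbouring leaves. The cells form a discrete torus of dimension four or one, with even
sides. A hyperplane between cells, together with the antipodal one, divides the lattice
into two mirror halves and cuts no prism.

By (\ref{W}), when the lengths in these two hyperplanes are fixed, the halves are
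independent and have mirror-image distributions. Let $F,G$ be nonnegative functions on one
half and $\tilde F,\tilde G$ their reflections. The Cauchy--Schwarz inequality in the fixed
lengths gives
\begin{equation}\label{RP}
\av{F\tilde G}^2\le\av{F\tilde F}\av{G\tilde G}.
\end{equation}

For a set $B$ of cells, let $F_B$ be the product of $X_P^pe^{\gamma\eta D_P}\ge1$ over the
prisms in these cells. Define $q$ by $\av{F_{\rm all}}=q^{n/M}$, so that $q\le C^M$ by
(\ref{stab}). The function $\Phi(B)=q^{-|B|}\av{F_B}$ equals $1$ on the empty set and on
the full set. By (\ref{RP}), $\Phi(B)^2\le\Phi(B_1)\Phi(B_2)$, where $B_i$ is the union of
the part of $B$ in the $i$-th half with its mirror image. So if $B$ maximises $\Phi$, then
both $B_1$ and $B_2$ do.

Suppose a maximising set is nonempty. It contains a box of cells, at first a single cell.
Reflection in a face of the box gives a maximising set containing a box which is twice as
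long in that direction, or which goes round the torus. After finitely many steps we reach
the full set. Hence $\max\Phi=1$, that is,
\begin{equation}\label{chess}
\av{F_B}\le C^{|B|}\qquad\mbox{for every }B .
\end{equation}

Let $P$ be a prism containing $e$. By (\ref{quad}),
$$|l_e-l_*|^p\le l_*^pX_P^p\,m(x_e)^{p/2}\le CX_P^p(\eta D_P)^{p/2}
\le CX_P^pe^{\gamma\eta D_P}.$$
So (\ref{chess}) for one cell proves (\ref{mom}). In the same way (\ref{uD}) gives
$\av{\sin^2\phi}\le C/\eta$.

By (\ref{needle}), for large $\lambda$ a prism containing an edge with $x_e\le1/\lambda$
or $x_e\ge\lambda/2$ has $D_P\ge c\ln\lambda$. The first bound in (\ref{tails}) now follows
from (\ref{chess}) and Markov's inequality.

For the second bound we use that a long edge must stay long for a long time. Suppose
$l_e\ge\lambda l_*$, and put $r=\min\{T,\lfloor\lambda l_*/4\varepsilon\rfloor\}$. Take a
prism containing $e$ and the next $r-1$ prisms over the same tetrahedron of $K$. They lie
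in $r$ different cells. By (\ref{link}), each of them contains an edge of length at least
$\lambda l_*-2r\varepsilon\ge\lambda l_*/2$. Then (\ref{chess}) gives
$$\mu(l_e\ge\lambda l_*)\le\left(C\lambda^{-c\eta}\right)^r .$$
For $\lambda\ge\lambda_0$ the constant $C$ and the integer part are absorbed by decreasing
$c$. This completes the proof of Theorem 1.

Now fix the triangulated cube, $\varepsilon$ and $\eta\ge8$, and let all four sides of a
mirror-periodic lattice tend to infinity. The set $\{D_P\le R\}$ is a compact set of
nondegenerate prisms, and $\av{D_P}\le C$ by (\ref{chess}). The distributions of the
lengths in any finite collection of prisms are therefore tight. By Prokhorov's theorem and
a diagonal argument, a subsequence of the measures converges to a probability measure on
nondegenerate Regge geometries of the infinite lattice. It inherits the bounds of
Theorem 1 with $T=\infty$. The upper tail in (\ref{tails}) then decays faster than
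exponentially in $\lambda$. Thus {\it on the infinite lattice all positive moments of all
the lengths are finite and nonzero, for every $\eta\ge8$.}

\sect{7. The mean area at small lapse, and the spikes}

The overall scaling used in \cite{KhaFrom,KhaLen} can be turned into an exact identity.
Fix $K$, $T$ and $\eta$. In each chain introduce $y=l_0$ and
$z_j=(l_{j+1}-l_j)/\varepsilon\in(-1,1)$, $0\le j\le2T-2$; the Jacobian is constant. By
(\ref{key}) and the argument before (\ref{chain}), $\prod W_P$ times any polynomial in the
areas is bounded by ${\rm const}\prod(1+y)^{-3/2}$, uniformly in $\varepsilon$. So
dominated convergence applies as $\varepsilon\to0$. The limiting integral is positive by
(\ref{lower}).

In the limit each spatial simplex becomes the corresponding simplex of the geometry $y$ on
$K$. The cosines $u$ become $\pm z_j$, with $z_{2T-1}=-\sum_{j\le 2T-2}z_j$. All the sines
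in (\ref{mu2}), and the conditions of nondegeneracy, are determined by these cosines and
by the angles of the tetrahedra. They are therefore unchanged when $y$ is rescaled. Almost
everywhere the limiting density is
$$U(y,z)\prod_{f\in K}{\cal N}(A_f)^{3T},$$
where $U$ is homogeneous in $y$ of degree $3(\eta-3)\cdot4n+2\cdot6n=12n(\eta-2)$. If
${\cal N}(A)$ is replaced by ${\cal N}(\kappa A)$, the integral is consequently multiplied
by $\kappa^{-6n(\eta-2)-N_1/2}$.

For the function (\ref{N}),
$$-A{\cal N}'(A)/{\cal N}(A)=4+2AK_0(A)/K_1(A),$$
which lies between $4$ and $4+2A$. This justifies taking the right derivative at
$\kappa=1$ under the integral sign. Since $3TN_2=6n$, we obtain
\begin{equation}\label{sumrule}
\frac1{N_2}\sum_{f\in K}\left\langle\frac{A_fK_0(A_f)}{K_1(A_f)}\right\rangle_{\varepsilon\to0}
=\frac{\eta-6}2+\frac{N_1}{24TN_3}.
\end{equation}
The function $\sqrt A\,e^AK_0(A)=\int_0^\infty e^{-\zeta}[\zeta(2+\zeta/A)]^{-1/2}\d\zeta$
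is increasing, and $K_0'=-K_1$. Hence $K_1/K_0<1+1/(2A)$. Together with $K_0<K_1$ this
gives $A-\frac12<AK_0/K_1<A$. Now (\ref{sumrule}) and (\ref{count}) prove Theorem 3.

At $\eta=20$ we get $7<\bar A<7.53$. The mean squared side of a triangle is at least
$4A/\sqrt3$. So for small $\varepsilon$ the root mean square side of the spatial triangles
exceeds four Planck lengths, whatever the leaf.

It remains to prove Theorem 4. The area moments are finite by (\ref{stab}), because
$a_f\le C(1+D_P)$. For the lengths we adapt the spikes of \cite{ANRS}. The constants may
now depend on the lattice, $\eta$ and $\varepsilon$. Let $i$ be an end of the edge of $K$
below $e$, and let $L$ be large. Place the vertex $j$ of the leaf $t$ at the point
$$\left(L\delta_{ij}+\chi_t\sqrt{\varepsilon^2-2L^{-2}},\ \ L^{-1}{\bf n}_{jt}\right)$$
of a Euclidean space of high dimension. Here $\chi_t\in\{0,1\}$ is the parity of $t$, and
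the vectors ${\bf n}_{jt}$ are orthonormal. All the $t$-like edges have length
$\varepsilon$.

Vary each spatial squared length by at most $\theta L^{-2}$, with $\theta$ small. The Gram
matrix of every simplex is then $\xi\xi^T+L^{-2}G$, where $|\xi|\le CL$ and the eigenvalues
of $G$ lie in $[\frac12,6]$. So all the simplices are nondegenerate, all the volumes lie
between fixed powers of $L$, and all the areas are bounded. By (\ref{Nclass}), the factors
${\cal N}(A_f)$ are bounded from below. Thus the density (\ref{mu}) and the volume of this
region are both at least a fixed power of $1/L$, while $l_e\ge L/2$ in it. It follows that
$\mu(l_e\ge L/2)\ge L^{-C}$ for all large $L$, and $\av{l_e^p}=\infty$ for $p>C$.

So finiteness of the area moments does not by itself carry over to the lengths. The spikes
are held in check by the power of the 4-volume and, on a long lattice, by their having to
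persist in time.

\sect{8. Conclusion}

The Planck scale of the edge lengths has been obtained in the following steps.

\noindent 1. The measure is written as a product over prisms, in which the negative powers
of the $t$-like areas cancel.

\noindent 2. The weight of every prism is shown to be concentrated near the same regular
tetrahedron with zero shift, whatever the triangulation of the leaf.

\noindent 3. The integral over the lengths is bounded from both sides with the same powers
of the lapse and of $\eta$.

\noindent 4. Reflections convert this global bound into a bound for each edge.

\noindent As a result, the spatial edges have the length $(2\eta/\sqrt3)^{1/2}+O(1)$ in
Planck units, with no cutoff on their sizes or on the shapes of the simplices. At large
$\eta$ the leaves become equilateral, a property which is postulated in dynamical
triangulations and is here produced by the measure.

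These are statements about the positive measure (\ref{mu}) in the gauge of section 2. We
have not estimated the corrections of higher order in the $t$-like area tensors, the
Lorentzian phase, or other gauges, and we have not treated $\eta<8$. Uniqueness of the
infinite lattice measure remains open. So does a size-independent bound on each individual
edge for leaves without mirror symmetry.

\begin{thebibliography}{99}
\bibitem{Regge} T. Regge, Nuovo Cimento {\bf 19} (1961) 558.
\bibitem{ANRS} J. Ambj{\o}rn, J.L. Nielsen, J. Rolf, G. Savvidy, Spikes in quantum Regge
calculus, Class. Quant. Grav. {\bf 14} (1997) 3225, gr-qc/9704079.
\bibitem{Beirl} W. Beirl, E. Gerstenmayer, H. Markum, J. Riedler, The well-defined phase of
simplicial quantum gravity in four dimensions, hep-lat/9402002.
\bibitem{BDQS} J. Borissova, B. Dittrich, D. Qu, M. Schiffer, Spikes and spines in 4D
Lorentzian simplicial quantum gravity, arXiv:2407.13601.
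\bibitem{Schrader} R. Schrader, Reflection positivity in simplicial gravity,
arXiv:1510.06376.
\bibitem{KhaCont} V.M. Khatsymovsky, Regge calculus from discontinuous metrics, Phys. Lett.
B {\bf 567} (2003) 288, gr-qc/0304006.
\bibitem{KhaFrom} V.M. Khatsymovsky, From areas to lengths in quantum Regge calculus,
gr-qc/0304088.
\bibitem{KhaLen} V.M. Khatsymovsky, On the length expectation values in quantum Regge
calculus, gr-qc/0401053.
\bibitem{Kha} V.M. Khatsymovsky, Discrete quantum gravity in the framework of Regge
calculus formalism, gr-qc/0506071.
\bibitem{KhaCon} V.M. Khatsymovsky, Integration over connections in the discretized
gravitational functional integrals, arXiv:0912.1109.
\bibitem{KhaProp} V.M. Khatsymovsky, On the non-perturbative graviton propagator,
arXiv:1804.11212.
\bibitem{Kha26} V.M. Khatsymovsky, Towards the consistent perturbative expansion in
discrete gravity, arXiv:2601.02181.
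\bibitem{FILS} J. Fr\"ohlich, R. Israel, E.H. Lieb, B. Simon, Phase transitions and
reflection positivity. I, Commun. Math. Phys. {\bf 62} (1978) 1.
\end{thebibliography}

\end{document}
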